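\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem*{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Ha}{\mathcal H^\alpha}
\newcommand{\kk}{\mathbf k}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\sc Empirical Processes of Multidimensional Systems with Mixing of Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the empirical process of a stationary $\R^d$-valued sequence for which decay of multiple correlations and the central limit theorem are known only for H\"older observables. We show that correlations of four factors suffice for the empirical process CLT in every dimension, and that three factors do not. Under exponential mixing of order $2m$ or $2m+1$, $m\ge2$, the theorem holds if the distribution function has modulus of continuity $O(|\log\delta|^{-\gamma})$ with $\gamma>m/(2m-1)$, and it can fail at equality. Letting $m$ grow, we characterize the moduli that are admissible in the theorem of Dehling and Durieu. For $\alpha$-H\"older observables and a $\beta$-H\"older distribution function with $\beta\ge\alpha/2$, the polynomial rate $k^{-a}$ is sufficient exactly when $a>2+\alpha/(2\beta)$.
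\end{abstract}

\section{Introduction and Statement of Main Results}

Consider a stationary process $(X_k)_{k\ge0}$ in $\R^d$ with a continuous marginal distribution function $F$. Write $1_t$ for the indicator of $\{x:x\le t\}$, the order being coordinatewise. The empirical process and the modulus of continuity of $F$ are
\[
U_n(t)=\frac1{\sqrt n}\sum_{k=1}^n\bigl(1_t(X_k)-F(t)\bigr),\qquad
\omega(\delta)=\sup_{|s-t|\le\delta}|F(s)-F(t)|,
\]
where $|\cdot|$ is the maximum norm. We say that the \emph{empirical CLT} holds if $U_n$ converges in distribution in the Skorohod space $D([-\infty,\infty]^d)$ to a centered Gaussian process $W$ with continuous paths, and
\begin{equation}\label{cov}
E\,W(s)W(t)=\sum_{k\ge0}\Cov(1_s(X_0),1_t(X_k))+\sum_{k\ge1}\Cov(1_s(X_k),1_t(X_0)),
\end{equation}
both series being absolutely convergent. We ask how many factors, what rate of decorrelation and what regularity of $F$ this requires when only H\"older functions of the process can be controlled.

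The theorem of \citet{Don} for independent data was extended to functionals of mixing processes by \citet{Bil}. \citet{DL} proved tightness on the real line from the decay of covariances involving four indicator functions. Under strong mixing, \citet{Rio} found a sufficient rate that does not depend on $d$.

For many dynamical systems and Markov chains, the available estimates concern only regular observables. \citet{DDV} devised a chaining argument for this situation when $d=1$. \citet{DD} obtained the empirical CLT in $\R^d$ from three hypotheses: the CLT for H\"older functions, exponential mixing of all orders, and $\omega(\delta)=O(|\log\delta|^{-\gamma})$ for some $\gamma>r$. Here $r\ge1$ is the exponent of an $L^r$-norm in the mixing bound, see (\ref{DDmm}) below. Their method was carried over to classes of functions and to sequential processes by \citet{DDTa,DDTb}, and applied to iterated random maps by \citet{Dur}, who assumes $\gamma>1$.

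The closest work to ours is that of \citet{DT}. They use moments of a finite order $2m$, with $m>rd$. For exponential mixing they need $\gamma>rm/(m-rd)$. For the rate $k^{-a}$, $\alpha$-H\"older observables and a $\beta$-H\"older function $F$, they need $a>2m-1$ and $\beta/\alpha>rm/(m-rd)$. Thus the number of factors and the exponent $a$ both grow with the dimension. We remove this dependence on $d$, as well as the dependence on $r$, and we determine the critical exponents.

Fix $\alpha\in(0,1]$. Let $\Ha$ be the space of bounded $\alpha$-H\"older functions on $\R^d$, with norm
\[
\|\varphi\|=\|\varphi\|_\infty+\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{|x-y|^\alpha}.
\]
For times $\kk=(k_1\le\dots\le k_p)$ and $1\le v<p$, put
\[
C_v(\varphi;\kk)=\Cov\bigl(\varphi(X_{k_1})\cdots\varphi(X_{k_v}),\ \varphi(X_{k_{v+1}})\cdots\varphi(X_{k_p})\bigr).
\]

\begin{defi}
Let $\Theta:\N\to(0,1]$ be nonincreasing. The process is \emph{mixing of order $q$ with rate $\Theta$} if there is a constant $C$ such that
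\begin{equation}\label{mix}
|C_v(\varphi;\kk)|\le C\|\varphi\|\,\Theta(k_{v+1}-k_v)
\end{equation}
whenever $p\le q$, $\varphi\in\Ha$, $E\varphi(X_0)=0$, $\|\varphi\|_\infty\le1$, and $k_{v+1}-k_v$ is a largest gap of $\kk$. The mixing is \emph{reinforced} if (\ref{mix}) holds for every $v$, with the additional factor $\|\varphi(X_0)\|_1$ on the right.
\end{defi}

The multiple mixing property of \citet{DD} requires, for all $p$, all $v$ and the same functions $\varphi$,
\begin{equation}\label{DDmm}
|C_v(\varphi;\kk)|\le C\|\varphi(X_0)\|_r\|\varphi\|^\ell P(k_2-k_1,\dots,k_p-k_{p-1})\,\theta^{k_{v+1}-k_v}.
\end{equation}
Here $0<\theta<1$, and $C$, $\ell$ and the polynomial $P$ may depend on $p$. At a largest gap $g$, the right side is at most $C\|\varphi\|^{\ell+1}\theta^{g/2}$. Since $|C_v|\le1$, we may take the $(\ell+1)$-th root of this bound. Hence (\ref{DDmm}) implies mixing of each order with an exponential rate. Conversely, reinforced mixing of all orders with rate $\theta^k$ gives (\ref{DDmm}) with $r=\ell=1$.

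We say that the \emph{H\"older CLT} holds if, for every $\varphi\in\Ha$, the sums $n^{-1/2}\sum_{k=1}^n(\varphi(X_k)-E\varphi(X_0))$ converge in distribution to a centered, possibly degenerate, normal law. Set
\[
\gamma_m=\frac m{2m-1}.
\]

\begin{thm}\label{th1}
Let $m\ge2$. Assume that $(X_k)$ satisfies the H\"older CLT and is mixing of order $2m$ with rate $\Theta$. If
\begin{equation}\label{main}
\omega\bigl((k^{2m}\Theta(k))^{1/\alpha}\bigr)=O(k^{-\gamma})\quad\text{for some }\gamma>\gamma_m,
\end{equation}
then the empirical CLT holds. In particular, for an exponential rate it holds as soon as $\omega(\delta)=O(|\log\delta|^{-\gamma})$ for some $\gamma>\gamma_m$.
\end{thm}

Already for $m=2$ this contains Theorem~1 of \citet{DD}: four factors and $\gamma>2/3$ suffice, whatever $d$ and $r$ are. For polynomial rates we have the following more precise result.

\begin{thm}\label{th2}
Assume that $(X_k)$ satisfies the H\"older CLT and is mixing of order four with rate $(1+k)^{-a}$. Let $\omega(\delta)=O(\delta^\beta)$ with $0<\beta\le1$, and put $\kappa=\alpha/\beta$. If
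\[
a>\max\{2+\kappa/2,\ 1+\kappa\},
\]
then the empirical CLT holds.
\end{thm}

For example, $a>5/2$ suffices in every dimension if the coordinates of $X_0$ have bounded densities. To state the converse results, call \emph{modulus} any increasing concave bijection $w$ of $[0,1]$.

\begin{thm}\label{th3}
Let $d\ge1$, let $w$ be a modulus and let $\Theta$ be a summable rate. In each of the following cases there is a stationary $\R^d$-valued process with $\omega=O(w)$ which satisfies the H\"older CLT and has the stated reinforced mixing property, but for which $(U_n)$ is not tight.
\begin{enumerate}
\item[(a)] Order $2m+1$ and rate $\Theta$, if $m\ge2$ and $\limsup_k k^{\gamma_m}w(\Theta(k)^{1/\alpha})>0$.
\item[(b)] All orders and rate $\Theta$, if $\limsup_k k^{\gamma}w(\Theta(k)^{1/\alpha})=\infty$ for every $\gamma>1/2$.
\item[(c)] All orders and rate $(1+k)^{-2-\kappa/2}$, if $w(\delta)=\delta^\beta$ and $\kappa=\alpha/\beta$. In this case the process is also triplewise independent.
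\end{enumerate}
\end{thm}

Part (a), with $w(\delta)=(1+\frac12|\log\delta|)^{-\gamma_m}$, shows that $\gamma_m$ is the critical exponent for exponential mixing of order $2m$ or $2m+1$. Part (c) shows that Theorem~\ref{th2} is sharp for $\kappa\le2$, even if all orders are available. This covers the whole range of $\kappa$ allowed by the condition of \citet{DT}. With $\beta=1$, part (c) also shows that order three is insufficient for every rate and every modulus. A similar difference between three and four was found by \citet{Nar} for the maximum of a random walk with limited independence. Finally, the H\"older CLT cannot be omitted at any finite order, by the example of \citet{BP}.

\citet{DD} raised the question whether their condition on $\omega$ is necessary. Under their mixing hypothesis the exact condition is as follows.

\begin{cor}\label{cor1}
Let $w$ be a modulus. The empirical CLT holds for all stationary processes satisfying (\ref{DDmm}) and $\omega=O(w)$ if and only if $w(\delta)=O(|\log\delta|^{-\gamma})$ for some $\gamma>1/2$. This is true for every $d$ and every $r$.
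\end{cor}

\begin{rem}
Two cases remain undecided. For exponential mixing of order $2m$, we do not treat moduli that are $o(|\log\delta|^{-\gamma_m})$ without gaining a power of $|\log\delta|$. For $\kappa>2$, we only bound the critical polynomial exponent. At order $2m$ it lies between $\max\{2+\kappa/2,\gamma_m\kappa\}$ and $\min\{1+\kappa,\gamma_m\kappa+2m\}$, by Theorems~\ref{th1}--\ref{th3}. In particular, at order four the formula $2+\kappa/2$ is false for $\kappa>12$.
\end{rem}

Section~\ref{s2} derives the empirical CLT from a moment bound that is summed over a whole family of functions. This summation is what removes the dimension. Section~\ref{s3} establishes the bound and proves Theorems~\ref{th1} and~\ref{th2}. Section~\ref{s4} contains the proofs of Theorem~\ref{th3} and Corollary~\ref{cor1}. Throughout, $Ef=Ef(X_0)$ and $\bar f=f-Ef$. The letter $C$ denotes constants which may change from line to line.

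\section{An invariance principle under a summed moment bound}\label{s2}

Let $F_i$ be the distribution function of the $i$-th coordinate of $X_0$, and put $y_i(x)=F_i(x_i)$. Then $y_i(X_0)$ is uniform on $[0,1]$, and $F_i$ has modulus of continuity at most $\omega$. A \emph{slab of width $h$} in direction $i$ is a set $\{y_i\in I\}$, where $I$ is an interval of length $h$. For $j\ge1$, let $\delta_j$ be the largest $\delta\in(0,1]$ with $\omega(\delta)\le2^{-j}$, and put $L_j=\delta_j^{-\alpha}$.

A finite family $\F\subset\Ha$ is \emph{$j$-regular} if
\[
\sum_{f\in\F}|f|\le1\qquad\text{and}\qquad\Bigl\|\sum_{f\in\F}z_ff\Bigr\|\le L_j\quad\text{for all }z\in[-1,1]^\F.
\]
It is \emph{$j$-thin} if, in addition, each of its members vanishes outside a slab of width $5\cdot2^{-j}$, all these slabs having the same direction. For deterministic weights $\eps_k\in[-1,1]$, let
\[
Z_n^\eps(f)=\frac1{\sqrt n}\sum_{k=1}^n\eps_k\bar f(X_k).
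\]
We write $Z_n$ when all weights equal one. In this section $q=2m\ge4$, and we work under two assumptions.

\begin{enumerate}
\item There are $\eta\in(0,1/2)$ and $C$ such that, for all weights and all $j$-thin families $\F$,
\begin{equation}\label{M}
\sum_{f\in\F}E\,Z_n^\eps(f)^q\le C2^{-\eta j}\qquad\text{whenever }2^j\le n^{1/2+\eta}.
\end{equation}
\item The process is mixing of order three with a rate $\Theta$ such that
\begin{equation}\label{R}
\sum_{u\ge1}2^uL_{\lceil\gamma u\rceil}\Theta(2^u)<\infty\qquad\text{for some }\gamma>\gamma_m.
\end{equation}
\end{enumerate}

\begin{thm}\label{th4}
These two assumptions and the H\"older CLT imply the empirical CLT.
\end{thm}

As in \citet{DDV} and \citet{DD}, we run the chaining along Lipschitz approximations of the indicators. Put
\[
y_{i,j}(x)=\frac1{\delta_j}\int_0^{\delta_j}F_i(x_i+u)\,du,\qquad
\phi^i_{j,l}=\chi(l-2^jy_{i,j}),\qquad l\in\Z,
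\]
where $\chi(u)=\min\{1,\max\{u,0\}\}$. We have $y_i\le y_{i,j}\le y_i+2^{-j}$, and $y_{i,j}$ is $2^{-j}/\delta_j$-Lipschitz. Hence $\phi^i_{j,l}$ is $1/\delta_j$-Lipschitz, $\phi^i_{j,0}=0$, and
\begin{equation}\label{ramp}
\phi^i_{j,l}=1\ \text{ on }\{2^jy_i\le l-2\},\qquad \phi^i_{j,l}=0\ \text{ on }\{2^jy_i\ge l\}.
\end{equation}
Note that a $c/\delta_j$-Lipschitz function bounded by $c$ has norm at most $3cL_j$.

For $l\in\{0,\dots,2^j+3\}^d$, let $\Phi_{j,l}=\prod_i\phi^i_{j,l_i}$. Let $\D_j$ consist of the differences $\Phi_{j,l}-\Phi_{j,l'}$ with $|l-l'|\le3$ and, if $j\ge2$, of the differences $\Phi_{j,l}-\Phi_{j-1,\lfloor l/2\rfloor}$.

\begin{lem}\label{l1}
If $2^j\le n^{1/2+\eta}$, then $\bigl\|\max_{f\in\D_j}|Z_n^\eps(f)|\bigr\|_q\le Cj^{d-1}2^{-\eta j/q}$.
\end{lem}

\begin{proof}
Changing one coordinate at a time, write an element of $\D_j$ as a sum of $d$ products. In the $i$-th product, the $i$-th factor is
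\[
\pm(\phi^i_{j,l+e}-\phi^i_{j,l}),\quad 0\le e\le3,\qquad\text{or}\qquad\phi^i_{j,l}-\phi^i_{j-1,\lfloor l/2\rfloor}.
\]
By (\ref{ramp}), it vanishes unless $2^jy_i$ lies in $(l-2,l+3)$, respectively in $(l-5,l)$.

Every other factor has the form $\phi^{i'}_{j',l}$ with $j'\in\{j-1,j\}$ and $0\le l<2^{j+2}$. We decompose it as in the Rademacher--Menshov inequality. By the binary expansion of $l$, it is a sum of functions
\[
\phi^{i'}_{j',(u+1)2^h}-\phi^{i'}_{j',u2^h},
\]
at most one for each $h\in\{0,\dots,j+1\}$. For fixed $h$ and varying $u$, at most two of these functions are nonzero at any point.

Multiply out. Group all the products that can arise according to the type of the difference, the values of $i$ and $e$, and the $d-1$ exponents $h$. There are at most $Cj^{d-1}$ groups, and each element of $\D_j$ is a signed sum of at most one function from each group. The members of a group are bounded by $1$ and are $2d/\delta_j$-Lipschitz. At most $5\cdot2^{d-1}$ of them are nonzero at any point. So each group becomes $j$-thin after division by a constant depending only on $d$. Within each group, bound the maximum of $|Z_n^\eps(f)|^q$ by the sum and apply (\ref{M}). Minkowski's inequality finishes the proof.
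\end{proof}

For $t\in[-\infty,\infty]^d$, let $l_j(t)=(\lfloor2^jF_i(t_i)\rfloor)_{i\le d}$, and put $\Phi^-_{j,t}=\Phi_{j,l_j(t)}$ and $\Phi^+_{j,t}=\Phi_{j,l_j(t)+(3,\dots,3)}$. By (\ref{ramp}),
\begin{equation}\label{bracket}
\Phi^-_{j,t}\le1_t\le\Phi^+_{j,t},\qquad E(\Phi^+_{j,t}-\Phi^-_{j,t})\le5d\,2^{-j}.
\end{equation}

\begin{proposition}\label{p1}
If $2^j\le n^{1/2+\eta}$, then
\[
\Bigl\|\sup_t|Z_n^\eps(1_t-\Phi^-_{j,t})|\Bigr\|_q\le C2^{-\eta j/(2q)}.
\]
Moreover, $\|Z_n^\eps(1_t)\|_q$ is bounded uniformly in $n$, $t$ and the weights.
\end{proposition}

\begin{proof}
Let $J$ be the largest integer with $2^J\le n^{1/2+\eta}$. We have
\[
1_t-\Phi^-_{j,t}=\sum_{u=j+1}^J(\Phi^-_{u,t}-\Phi^-_{u-1,t})+(1_t-\Phi^-_{J,t}),
\]
and the term of index $u$ belongs to $\D_u$. The last term lies between $0$ and $h=\Phi^+_{J,t}-\Phi^-_{J,t}\in\D_J$. Therefore
\[
|Z_n^\eps(1_t-\Phi^-_{J,t})|\le Z_n(h)+2\sqrt n\,Eh\le Z_n(h)+20d\,n^{-\eta}.
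\]
Since $n^{-\eta}\le2^{-\eta j}$, summing the bounds of Lemma~\ref{l1} gives the first assertion. For the second, take $j=1$ and note that $\Phi^-_{1,t}=\Phi^-_{1,t}-\Phi_{1,0}\in\D_1$. The case $n<4$ is trivial.
\end{proof}

\begin{proposition}\label{p2}
The series in (\ref{cov}) converge absolutely.
\end{proposition}

\begin{proof}
Write $\Gamma_k(f,f')=\Cov(f(X_0),f'(X_k))$. The sets $\{x\le s\}$ and $\{x\le t\}$ generate a partition of $\R^d$ into four atoms. It suffices to prove $\sum_k|\Gamma_k(1_A,1_{A'})|<\infty$ for any two atoms $A$ and $A'$, possibly equal.

Let $K=2^u$, $j=\lceil\gamma u\rceil$ and $K<k\le2K$. The function $1_A$ is the product of $1_s$ or $1-1_s$ with $1_t$ or $1-1_t$. Replace $1_s$ by $\Phi^-_{j,s}$ and $1-1_s$ by $1-\Phi^+_{j,s}$, and do the same for $t$. This gives a function $f$ with $0\le f\le1_A$. Define $f'$ in the same way from $A'$, and put
\[
h=\Phi^+_{j,s}-\Phi^-_{j,s}+\Phi^+_{j,t}-\Phi^-_{j,t},\qquad e=1_A-f^2,\qquad e'=1_{A'}-f'.
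\]
Then $0\le e,e'\le2h$ and $Eh\le CK^{-\gamma}$. The functions $f,f',h$ have norm at most $CL_j$, and
\[
\Gamma_k(1_A,1_{A'})=\Gamma_k(f^2,f')+\Gamma_k(e,1_{A'})+\Gamma_k(1_A,e')-\Gamma_k(e,e').
\]

Suppose that $\|\varphi\|_\infty\le2$ and $\|\varphi\|\le CL_j$. Applying (\ref{mix}) to $\bar\varphi/4$ at the times $(0,k)$ and $(0,0,k)$ shows that $\Gamma_k(\varphi,\varphi)$ and $\Gamma_k(\varphi^2,\varphi)$ are $O(L_j\Theta(K))$. This bounds $\Gamma_k(f^2,f')$ when $A=A'$. When $A\ne A'$ we have $ff'=0$, and the same bound follows from
\[
2\Gamma_k(f^2,f')=\Gamma_k((f+f')^2,f+f')-\Gamma_k((f-f')^2,f-f')-2\Gamma_k(f'^2,f').
\]
Next, by positivity,
\[
|\Gamma_k(e,e')|\le4|\Gamma_k(h,h)|+8(Eh)^2\le C\bigl(L_j\Theta(K)+K^{-2\gamma}\bigr).
\]
Finally, $1_{A'}$ is a linear combination of $1$, $1_s$, $1_t$ and $1_{s\wedge t}$. With a suitable choice of signs $\eps_k$, H\"older's inequality and Proposition~\ref{p1} give
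\[
\sum_{K<k\le2K}|\Gamma_k(e,1_{A'})|=E\Bigl[e(X_0)\sum_{K<k\le2K}\eps_k\bar1_{A'}(X_k)\Bigr]\le CK^{1/2-\gamma(1-1/q)}.
\]
The term $\Gamma_k(1_A,e')=E[\bar1_A(X_{2K-k})e'(X_{2K})]$ is treated in the same way. Altogether,
\[
\sum_{K<k\le2K}|\Gamma_k(1_A,1_{A'})|\le C\bigl(KL_j\Theta(K)+K^{1-2\gamma}+K^{1/2-\gamma(1-1/q)}\bigr).
\]
Since $\gamma_m(1-1/q)=1/2$, condition (\ref{R}) makes this summable in $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $h=\sum_uc_u1_{t^{(u)}}$ be a finite linear combination of indicators, and put $h_j=\sum_uc_u\Phi^-_{j,t^{(u)}}\in\Ha$. By assumption, $Z_n(h_j)$ converges to some $N(0,\sigma_j^2)$. By Proposition~\ref{p1}, this sequence is bounded in $L^4$, so that $\|Z_n(h_j)\|_2\to\sigma_j$. The same proposition gives
\[
\lim_j\limsup_n\|Z_n(h-h_j)\|_2=0.
\]
By Proposition~\ref{p2}, $\|Z_n(h)\|_2^2$ tends to the variance $\sigma^2$ prescribed by (\ref{cov}). Hence $\sigma_j\to\sigma$, and $Z_n(h)$ converges to $N(0,\sigma^2)$. This proves the convergence of the finite-dimensional distributions.

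Let $\rho(s,t)=\max_i|F_i(s_i)-F_i(t_i)|$. If $\rho(s,t)\le2^{-j}$, then $\Phi^-_{j,s}-\Phi^-_{j,t}\in\D_j$. Lemma~\ref{l1} and Proposition~\ref{p1} yield
\[
\lim_j\limsup_n\Bigl\|\sup_{\rho(s,t)\le2^{-j}}|U_n(s)-U_n(t)|\Bigr\|_q=0.
\]
For a totally bounded semimetric, asymptotic equicontinuity and finite-dimensional convergence imply weak convergence in the uniform norm, to a limit with uniformly continuous paths \citep[1.5.4, 1.5.7 and 1.5.8]{VW}. Since $\rho$ is continuous on $[-\infty,\infty]^d$, the paths of the limit are continuous. Convergence in the weaker Skorohod topology follows.
\end{proof}

\section{Moment bounds for families of functions}\label{s3}

In this section the process is mixing of order $q=2m\ge4$ with rate $\Theta$. For a tuple $\kk$, let $g(\kk)$ be its largest gap, and write $C(\varphi;\kk)=C_v(\varphi;\kk)$, where $v$ is the first position of that gap. The number of ordered $p$-tuples in $[1,n]$ with $g(\kk)=g$ is at most $Cn(1+g)^{p-2}$.

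We first show that the mixing bound can be summed over a regular family at no cost. The underlying estimate for the diagonal coefficients of a polynomial is classical; compare \citet{AG}.

\begin{lem}\label{l2}
If $\F$ is $j$-regular and $2\le p\le q$, then $\sum_{f\in\F}|C(\bar f;\kk)|\le CL_j\Theta(g(\kk))$.
\end{lem}

\begin{proof}
The function $Q(z)=C(\sum_fz_f\bar f;\kk)$ is a homogeneous polynomial of degree $p$. By (\ref{mix}), applied to $\frac12\sum_fz_f\bar f$, it is bounded by $CL_j\Theta(g(\kk))$ on $[-1,1]^\F$. By the polarization formula, the associated symmetric $p$-linear form $\tilde Q$ satisfies the same bound multiplied by $p^p/p!$.

Let $z^1,\dots,z^{p-1}$ be independent and uniform on $\{-1,1\}^\F$. Put $z^p_f=s_fz^1_f\cdots z^{p-1}_f$, where $s_f$ is the sign of $C(\bar f;\kk)$. The expectation of $z^1_{f_1}\cdots z^p_{f_p}$ equals $s_f$ if all the indices equal $f$, and it vanishes otherwise. Hence $E\tilde Q(z^1,\dots,z^p)=\sum_f|C(\bar f;\kk)|$.
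\end{proof}

The next reduction follows \citet{DL}. Put
\[
D_p(f)=\sum_{1\le k_1\le\dots\le k_p\le n}|C(\bar f;\kk)|.
\]

\begin{lem}\label{l3}
We have $E\,Z_n^\eps(f)^q\le Cn^{-m}\sum_{p=2}^qD_p(f)^{q/p}$. For $q=4$, the term $p=3$ may be omitted.
\end{lem}

\begin{proof}
Let $G_p$ be the sum of $|E\,\bar f(X_{k_1})\cdots\bar f(X_{k_p})|$ over the same tuples. Then $E\,Z_n^\eps(f)^q\le q!\,n^{-m}G_q$ and $G_1=0$. Cutting each tuple at its first largest gap gives
\[
G_p\le D_p+\sum_{v=2}^{p-2}G_vG_{p-v}.
\]
Thus $G_4\le D_4+D_2^2$, and by induction $G_p\le C\max_{2\le u\le p}D_u^{p/u}$.
\end{proof}

For a given direction $i$ and $0\le l<2^j$, we shall use
\[
A_{j,l}=\{l\le2^jy_i\le l+6\},\qquad\psi_{j,l}=\phi^i_{j,l+8}-\phi^i_{j,l}.
\]
Every slab of width at most $5\cdot2^{-j}$ in this direction is contained in some $A_{j,l}$. By (\ref{ramp}), we have $1_{A_{j,l}}\le\psi_{j,l}\le1$ and $E\psi_{j,l}\le10\cdot2^{-j}$. At most ten of the $\psi_{j,l}$ are nonzero at any point, so $(\psi_{j,l})_l$ is a fixed multiple of a $j$-regular family. We write $S_K(f)=\sum_{k=1}^Kf(X_k)$.

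\paragraph{Proof of Theorem~\ref{th1}.}
Since $\gamma_m<1-1/q$ for $m\ge2$, we can decrease $\gamma$ so that $\gamma_m<\gamma<1-1/q$ and the left side of (\ref{main}) is $o(k^{-\gamma})$. Then, for every $c>0$,
\begin{equation}\label{star}
L_j\Theta(g)\le C_c\,g^{-q}\qquad\text{whenever }2^j\le cg^\gamma.
\end{equation}
Indeed, for large $g$ the number $\delta=(g^q\Theta(g))^{1/\alpha}$ satisfies $\omega(\delta)\le2^{-j}$. It also satisfies $\delta<1$, because $\omega(1)>0$. So $\delta\le\delta_j$, which is (\ref{star}). Only finitely many pairs $(j,g)$ remain.

Condition (\ref{R}) follows from (\ref{star}), and it remains to prove (\ref{M}). The main point is that the time spent in a narrow slab is small in $L^q$. The dichotomy in the proof is modelled on the broad--narrow argument of \citet{BoG}.

\begin{lem}\label{l4}
For every $K\ge1$ and every slab $A$ of width at most $K^{-\gamma}$, we have $E\,S_K(1_A)^q\le CK^{q(1-\gamma)}$.
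\end{lem}

\begin{proof}
Let $M(K)$ be the supremum of the left side over these slabs. Since $q(1-\gamma)>1$, we can fix an integer $H\ge2q$ with
\[
(4q)^qH^{1-q(1-\gamma)}\le\tfrac12.
\]
Let $K\ge H$ be a power of $H$. Divide $\{1,\dots,K\}$ into $H$ consecutive blocks of length $K/H$. Let $N_1,\dots,N_H$ be the numbers of visits to $A$ during these blocks, and let $N^*$ be the $2q$-th largest of them. Then $S_K(1_A)\le2q\max_uN_u+HN^*$, and so
\begin{equation}\label{dich}
S_K(1_A)^q\le(4q)^q\sum_{u=1}^HN_u^q+(2H)^q(N^*)^q.
\end{equation}
Among $2q$ blocks with at least $N^*$ visits, there are $q$ whose indices have the same parity. Hence $(N^*)^q$ is at most the number of tuples $k_1<\dots<k_q$ in $[1,K]$ such that all gaps are at least $K/H$ and all $X_{k_u}$ belong to $A$.

Fix a tuple with such gaps. Choose $j$ with $K^\gamma<2^j\le2K^\gamma$, and then $\psi=\psi_{j,l}\ge1_A$. Expand $\prod_u(E\psi+\bar\psi(X_{k_u}))$. Each nonempty product of centered factors has expectation $O(L_j\Theta(K/H))$. To see this, cut it at a largest gap using (\ref{mix}), bound one of the two resulting expectations by $1$, and repeat with the other until a single centered factor is left. By (\ref{star}),
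\[
P(X_{k_1},\dots,X_{k_q}\in A)\le(E\psi)^q+C_HK^{-q}\le C_HK^{-\gamma q}.
\]
Taking expectations in (\ref{dich}), we obtain
\[
M(K)\le(4q)^qH\,M(K/H)+C_HK^{q(1-\gamma)}.
\]
Thus $\mu(K)=M(K)K^{-q(1-\gamma)}$ satisfies $\mu(K)\le\frac12\mu(K/H)+C_H$, and $\mu$ is bounded on the powers of $H$. For general $K$, pass to the next power of $H$ and cover $A$ by $H$ slabs of the corresponding width.
\end{proof}

Now let $\F$ be $j$-thin, with $2^j\le n^\gamma$. Put $T=\lceil2^{j/\gamma}\rceil$, so that $2^j\le T^\gamma\le2^{j+1}$ and $T\le n$. Write $D_p=D_p'+D_p''$, where $D_p'$ collects the tuples with $g(\kk)\le T$.

Lemma~\ref{l2} and (\ref{star}) give
\[
\sum_fD_p''(f)\le Cn\sum_{g>T}g^{p-2-q}\le Cn/T.
\]
Since $1\le q/p\le m$ and $n/T\ge1$, it follows that
\begin{equation}\label{far}
\sum_fD_p''(f)^{q/p}\le C(n/T)^m.
\end{equation}

A tuple counted in $D_p'$ lies in one of the windows $(uT,(u+q)T]$, $0\le u<\lceil n/T\rceil$. Put $S=S_{qT}(|f|+E|f|)$, so that $\|S\|_q\le2q\|S_T(|f|)\|_q$. Because $|\bar f|\le|f|+E|f|$, the contribution of one window is at most
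\[
ES^p+\sum_{v=1}^{p-1}ES^v\,ES^{p-v}\le p\|S\|_q^p.
\]
Hence $D_p'(f)^{q/p}\le C(n/T)^mE\,S_T(|f|)^q$.

Assign each $f\in\F$ to a slab $A_{j,l}$ outside which it vanishes. For the functions assigned to $A_{j,l}$, the sum of the $|f|$ is at most $1_{A_{j,l}}$. So the sum of their $S_T(|f|)^q$ is at most $S_T(1_{A_{j,l}})^q$. Each $A_{j,l}$ is covered by twelve slabs of width $T^{-\gamma}$. By Lemma~\ref{l4},
\begin{equation}\label{near}
\sum_fD_p'(f)^{q/p}\le C(n/T)^m\,2^j\,T^{q(1-\gamma)}\le Cn^m\,T^{m-(2m-1)\gamma}.
\end{equation}
The last exponent is negative precisely because $\gamma>\gamma_m$. Since $T\ge2^j$, Lemma~\ref{l3}, (\ref{far}) and (\ref{near}) give (\ref{M}) with $\eta=\min\{\gamma-\frac12,\,(2m-1)\gamma-m\}$. Theorem~\ref{th4} applies. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{th2}.}
Here $q=4$ and $L_j\le C2^{\kappa j}$. Condition (\ref{R}) holds with $\gamma=1$, since $a>1+\kappa$. Put $b=a/(1+\kappa)>1$. We claim that, for a $j$-thin family $\F$, $p\in\{2,4\}$ and $g=g(\kk)$,
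\begin{equation}\label{two}
\sum_{f\in\F}|C(\bar f;\kk)|\le C\min\bigl\{2^{\kappa j}(1+g)^{-a},\ (1+g)^{-b}\bigr\}.
\end{equation}

The first bound is Lemma~\ref{l2}, and it implies the second if $2^j\le(1+g)^b$. Otherwise choose $1\le j'\le j$ with $(1+g)^b\le2^{j'}\le2(1+g)^b$. Keeping only the two factors next to the largest gap, we get
\begin{equation}\label{keep}
|C(\bar f;\kk)|\le C\bigl(E|f(X_0)f(X_g)|+(E|f|)^2\bigr).
\end{equation}
We have $\sum_f(E|f|)^2\le5\cdot2^{-j}$. Since each $f$ vanishes outside some $A_{j',l}$, we also have $\sum_f|f(x)f(x')|\le\sum_l\psi_{j',l}(x)\psi_{j',l}(x')$. Lemma~\ref{l2}, applied at level $j'$ to the functions $\psi_{j',l}$, now gives
\[
\sum_f|C(\bar f;\kk)|\le C\bigl(2^{-j'}+2^{\kappa j'}(1+g)^{-a}\bigr)\le C(1+g)^{-b}.
\]
This proves (\ref{two}).

Inequality (\ref{keep}) is valid for all $g$, and it shows that $|C(\bar f;\kk)|\le C2^{-j}$. Consequently
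\[
\max_fD_2(f)\le Cn\sum_{g\ge0}\min\{2^{-j},(1+g)^{-b}\}\le Cn2^{-j(1-1/b)},\qquad\sum_fD_2(f)\le Cn,
\]
whence $\sum_fD_2(f)^2\le Cn^22^{-j(1-1/b)}$. If $2^j\le n^{1/2+\eta}$, then (\ref{two}) also gives
\[
\frac1n\sum_fD_4(f)\le C\sum_{g\le\sqrt n}(1+g)^{2-b}+Cn^{\kappa(1/2+\eta)}\sum_{\sqrt n<g\le n}g^{2-a}\le Cn^{c+\kappa\eta}\log(2n),
\]
where
\[
c=\max\Bigl\{0,\ \frac{3-b}2,\ \frac{\kappa+3-a}2,\ \frac\kappa2+3-a\Bigr\}.
\]
The hypothesis on $a$ says that $c<1$. For small $\eta$ we therefore have $\sum_fD_4(f)\le Cn^{2-\eta}\le Cn^22^{-\eta j}$. Lemma~\ref{l3} gives (\ref{M}), and Theorem~\ref{th4} applies. \hfill$\Box$

\section{Optimality of the conditions}\label{s4}

It is enough to prove Theorem~\ref{th3} for $d=1$, since the process $(X_k,\dots,X_k)$ then serves in $\R^d$. All three examples come from one construction. Some digits of the observations are read from random codewords. Bounded numbers of these digits look independent, but a codeword is occasionally zero, and then a small interval stays empty for a long time.

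\paragraph{The marginal law.}
Put $\lambda_j=w^{-1}(2^{-j})$. Concavity gives $\lambda_{j+1}\le\lambda_j/2$. We shall take
\[
X_k=\sum_{j\ge1}\xi_{k,j}(\lambda_{j-1}-\lambda_j),
\]
where, for each fixed $k$, the digits $\xi_{k,j}\in\{0,1\}$ are independent and fair. Prescribing the first $j$ digits confines $X_k$ to an interval of length $\lambda_j$, called a \emph{cell of depth $j$}. These cells have disjoint interiors, and each has probability $2^{-j}$. An interval of length $\delta\in(\lambda_{j+1},\lambda_j]$ meets the interiors of at most two of them. Hence $\omega(\delta)\le4w(\delta)$.

\paragraph{Codewords.}
We use the dual BCH construction of \citet{ABI}. Let $B$ be a power of two. An \emph{$m$-codeword of length $B$} is the list, in uniformly random order, of the bits
\[
e+{\rm Tr}(a_1x+a_2x^3+\dots+a_mx^{2m-1}),\qquad x\in\mathbb F_B.
\]
Here $e\in\mathbb F_2$ and $a_1,\dots,a_m\in\mathbb F_B$ are independent and uniform, and ${\rm Tr}$ is the trace to $\mathbb F_2$. The codeword is zero with probability at least $1/(2B^m)$.

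Any $2m+1$ of its entries are independent and fair. Indeed, suppose that the sum of the entries over a nonempty set $A\subset\mathbb F_B$, $|A|\le2m+1$, vanished identically. Then $|A|$ would be even and $\sum_{x\in A}x^{2i-1}=0$ for $i\le m$. By squaring, $\sum_{x\in A}x^h=0$ for all $0\le h\le2m$. This contradicts the invertibility of Vandermonde matrices.

\paragraph{The process.}
The construction has levels $s\ge1$. Its parameters are nondecreasing sequences of positive integers $j_s,T_s,m_s$, with $j_{s+1}\ge j_s+2$. Let $N_s=2^{j_s}$, and let $B_s$ be the largest power of two with $B_s^{m_s}\le N_s$. We require that
\begin{equation}\label{par}
B_s\ge64,\qquad\inf_s\frac{B_s\max\{N_s,T_s\}}{N_s^2}>0.
\end{equation}
Put $n_s=\lfloor B_s\max\{N_s,T_s\}/36\rfloor$. Then $n_s\ge T_s$ and $\inf_sn_s/N_s^2>0$.

The digits $\xi_{k,j}$ with $j$ not of the form $j_s+1$ are i.i.d.\ fair bits. We define the digit $\xi_{k,j_s+1}$ by induction on $s$, and omit the index $s$ from the parameters. Attach the following objects to each time $k\in\Z$, independently of each other and of everything else:
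\begin{itemize}
\item two uniform variables $V_k$ and $V_k'$ on $[0,1]$;
\item for each word $I\in\{0,1\}^j$, a sequence $c_{k,I}(0),c_{k,I}(1),\dots$, obtained by concatenating independent $m$-codewords of length $B$.
\end{itemize}
The objects attached to time $k$ at all levels, together with the i.i.d.\ digits at time $k$, form the \emph{innovation} at time $k$.

Let $\tau(k)$ be the position of the maximum of $V$ on $(k-T,k]$. Let $\sigma(l)$ be the position of the maximum of $V'$ on $(l-4n,l]$. This way of forming blocks is the winnowing scheme of \citet{SWA}. The map $\tau$ is nondecreasing, and $P(\tau(k)\ne\tau(k-1))=2/(T+1)$. Let $I_k$ be the word formed by the first $j$ digits of $X_k$, and define
\[
\rk(k)=\#\{\tau(u):u\in\Z,\ I_u=I_k,\ \sigma(\tau(k))\le\tau(u)<\tau(k)\},\qquad
\xi_{k,j+1}=c_{\sigma(\tau(k)),I_k}(\rk(k)).
\]

The process $(X_k)$ is stationary. Put $R_0=1$ and $R_s=R_{s-1}+4n_s+2T_s$. Then the first $j_{s+1}$ digits of $X_k$ depend only on the innovations at times in $(k-R_s,k]$.

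Let $\G_s$ be generated by all the words $I_k$ and all the variables $V_k,V_k'$ of level $s$. The codewords of level $s$ are independent of $\G_s$. By the definition of $\rk$, two times read the same entry if and only if they have the same pair $(I_k,\tau(k))$. This gives the basic property of the construction.
\begin{itemize}
\item[(P)] Given $\G_s$, the digits $\xi_{k,j_s+1}$ at any $2m_s+1$ times are equal where the pairs $(I_k,\tau(k))$ are equal, and are otherwise independent and fair.
\end{itemize}
In particular, $X_0$ has the marginal law described above.

\begin{lem}\label{l5}
Under (\ref{par}), the sequence $(U_n)$ is not tight.
\end{lem}

\begin{proof}
Fix a level $s$. For each word $I$, let $\nu_I=\#\{\tau(u):-3n<u\le n,\ I_u=I\}$. Counting either the visits to $I$ or the changes of $\tau$, we get
\[
E\nu_I\le\min\{4n/N,\ 1+8n/T\}\le\frac{9n}{\max\{N,T\}}\le\frac B4.
\]
Call $I$ good if $\nu_I\le B$. By Markov's inequality, used twice, at least $N/2$ words are good with probability at least $1/2$.

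Independently of this, the maximum of $V'$ on $(-5n,n]$ is attained at a point $\sigma_0\in(-3n,-n]$ with probability $1/3$. In that case $\sigma(\tau(k))=\sigma_0$ and $\rk(k)<\nu_{I_k}$ for $1\le k\le n$.

When both events occur, every time $k\in[1,n]$ with a good word $I_k$ reads the first codeword of $c_{\sigma_0,I_k}$. Given $\G_s$, these first codewords are independent, and each is zero with probability at least $1/(2N)$. So one of them is zero with conditional probability at least $1-e^{-1/4}>1/5$.

Thus, with probability at least $1/30$, some cell of depth $j_s+1$ contains none of $X_1,\dots,X_{n_s}$. Across this cell, whose length tends to zero with $s$, the process $U_{n_s}$ decreases by $\sqrt{n_s}/(2N_s)$. This number is bounded away from zero. So no subsequence of $(U_{n_s})$ converges to a process with continuous paths.

On the other hand, infinitely many digits are i.i.d., so the $X_k$ are almost surely distinct. The jumps of $U_n$ therefore have size $n^{-1/2}$, and every weak limit point would have continuous paths.
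\end{proof}

\begin{lem}\label{l6}
Suppose that $T_s\to\infty$, and let $p$ and $s_0\ge0$ be such that $2m_s+1\ge p$ for all $s>s_0$. Let $k_1\le\dots\le k_p$ with $g=k_{v+1}-k_v\ge R_{s_0}$, and let $s$ be the first level with $T_s>g$. Then the first $j_s$ digits of $X_{k_{v+1}},\dots,X_{k_p}$ are jointly independent of $(X_{k_1},\dots,X_{k_v})$.
\end{lem}

\begin{proof}
Define a second process $\tilde X$ by changing the rule at each level above $s_0$ to
\[
\tilde\xi_{k,j+1}=\tilde c_{\tau(k),\tilde I_k},
\]
where the $\tilde c_{l,I}$ are independent fair bits attached to time $l$. This process also satisfies (P). In both processes, the map $\tau$ of a given level is independent of the earlier digits. Induction on the digits shows that $(X_{k_i})_{i\le p}$ and $(\tilde X_{k_i})_{i\le p}$ have the same law.

The variable $\tilde X_k$ depends only on the innovations up to time $k$. Since $R_{s_0}\le g$ and $T_u\le g$ for all $u<s$, its first $j_s$ digits depend only on the innovations in $(k-g,k]$. The assertion follows.
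\end{proof}

\paragraph{Mixing in cases (a) and (b).}
In case (a), take $m_s=m$. In case (b), take $m_s=s+1$. In both cases there is $c_0\in(0,1]$ such that, for each $s$, infinitely many integers $T$ satisfy
\[
w(\Theta(T)^{1/\alpha})\ge c_0T^{-\gamma_{m_s}}.
\]
Choose such integers $T_s$ one after another. Let $N_s=2^{j_s}$ be the least power of two that is at least $T_s^{\gamma_{m_s}}/c_0$. Taking $T_s$ large enough ensures that $T_s>T_{s-1}$, $j_s\ge j_{s-1}+2$ and $B_s\ge64$. Moreover,
\[
\lambda_{j_s}^\alpha\le\Theta(T_s),\qquad
B_sT_s\ge\tfrac12N_s^{1/m_s}(c_0N_s/2)^{2-1/m_s}\ge c_0^2N_s^2/8.
\]
So (\ref{par}) holds.

Lemma~\ref{l6} applies with $s_0=0$ to every $p\le2m+1$ in case (a). It applies with a suitable $s_0$ to every $p$ in case (b). Let $g=k_{v+1}-k_v\ge R_{s_0}$, and let $s$ be as in that lemma. In the second argument of $C_v(\varphi;\kk)$, replace each observation by the left endpoint of its cell of depth $j_s$. The covariance becomes zero, and this argument changes by at most $p\|\varphi\|\lambda_{j_s}^\alpha\le p\|\varphi\|\Theta(g)$. Hence
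\[
|C_v(\varphi;\kk)|\le2p\,\|\varphi(X_0)\|_1\|\varphi\|\,\Theta(g).
\]
For the finitely many smaller gaps, the trivial bound $2\|\varphi(X_0)\|_1\|\varphi\|$ suffices.

\paragraph{Mixing in case (c).}
Take $T_s=m_s=1$ and $j_s=2s+4$. Then $B_s=N_s$ and (\ref{par}) holds. Also $R_s\le CN_s^2$ and $\lambda_{j_s}^\alpha=N_s^{-\kappa}$. Since $\tau(k)=k$, distinct times read distinct entries. By (P) and induction on the digits, the process is triplewise independent.

Consider $u$ distinct entries of a $1$-codeword of length $B$. The expectation of $-1$ raised to their sum is zero if $u$ is odd. If $u$ is even, it is the probability that $u$ distinct random elements of $\mathbb F_B$ add up to zero. This probability vanishes for $u=2$, and it is always at most $1/(B-u+1)\le u/B$. Put $\zeta_k=(-1)^{\xi_{k,j_s+1}}$. For every nonempty set $A$ of at most $p$ times, we obtain
\begin{equation}\label{fourier}
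\Bigl|E\Bigl(\prod_{k\in A}\zeta_k\Bigm|\G_s\Bigr)\Bigr|\le\frac p{N_s}\,1\{\text{four of the words }I_k,\ k\in A,\text{ coincide}\}.
\end{equation}
In particular, at four distinct times, each pattern of the digits of level $u$ has conditional probability at most $(1+4/N_u)/16$. Since $\sum_u1/N_u<\infty$, four distinct times and a word $I$ of length $j_s$ satisfy
\begin{equation}\label{four}
P(I_{k_1}=I_{k_2}=I_{k_3}=I_{k_4}=I)\le CN_s^{-4}.
\end{equation}

Let $X^{(s)}$ be obtained by using i.i.d.\ fair bits at all levels above $s$. Then $X_k^{(s)}\to X_k$ as $s\to\infty$. Consider a product $\Pi(X)$ of at most $p$ factors $\varphi(X_k)$, with $\|\varphi\|_\infty\le1$. Collecting equal times, write it as $\prod_if_i(X_{k_i})$, where the $k_i$ are distinct and each $f_i$ is a power of $\varphi$.

The conditional expectation of $f_i(X_{k_i})$ given the first $j_s+1$ digits of $X_{k_i}$ has the form $u_i(I_{k_i})+\zeta_{k_i}v_i(I_{k_i})$. Here $|u_i|,|v_i|\le1$, and
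\[
\max_I|v_i(I)|\le p\|\varphi\|N_s^{-\kappa},\qquad\sum_I|v_i(I)|\le N_s\|\varphi(X_0)\|_1.
\]
In $X^{(s)}$ and $X^{(s-1)}$ the first $j_s$ digits agree, and the digits after position $j_s+1$ are i.i.d. Therefore
\[
E\Pi(X^{(s)})-E\Pi(X^{(s-1)})=\sum_{A\ne\emptyset}E\Bigl[\prod_{i\in A}\zeta_{k_i}v_i(I_{k_i})\prod_{i\notin A}u_i(I_{k_i})\Bigr].
\]
By (\ref{fourier}) and (\ref{four}), the absolute value of this difference is at most
\[
CN_s^{-5}\sum_{i\ne i'}\sum_I|v_i(I)v_{i'}(I)|\le C\|\varphi(X_0)\|_1\|\varphi\|\,N_s^{-4-\kappa}.
\]
Summing over the levels from $s$ on, we get the same bound for $|E\Pi(X)-E\Pi(X^{(s-1)})|$.

Now let $g=k_{v+1}-k_v\ge1$, and let $s$ be the first level with $R_s>g$. For $X^{(s-1)}$, the covariance $C_v(\varphi;\kk)$ is zero. Apply the last bound to the three expectations that make up this covariance. Since $g<R_s\le CN_s^2$, we find
\[
|C_v(\varphi;\kk)|\le C\|\varphi(X_0)\|_1\|\varphi\|\,g^{-2-\kappa/2}.
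\]
The case $g=0$ is trivial.

\paragraph{The H\"older CLT.}
Fix $\varphi\in\Ha$. Write $\varphi(X_k)=Y_k^{(j)}+\Delta_k^{(j)}$, where $Y_k^{(j)}$ is the conditional expectation given the first $j$ digits of $X_k$. The sequence $(Y_k^{(j)})_k$ is bounded, stationary and finitely dependent. It therefore satisfies the CLT \citep{HR}.

The remainder is bounded by $\|\varphi\|\lambda_j^\alpha$. It changes by at most $2\|\varphi\|\lambda_{j_s}^\alpha$ when the digits after position $j_s$ are altered. In cases (a) and (b), Lemma~\ref{l6} with $p=2$ gives
\[
|\Cov(\Delta_0^{(j)},\Delta_g^{(j)})|\le C\lambda_j^\alpha\Theta(g).
\]
In case (c), these covariances vanish for $g\ge1$. In all cases, $n^{-1/2}\sum_{k\le n}\Delta_k^{(j)}$ tends to zero in $L^2$ as $j\to\infty$, uniformly in $n$. Hence $\varphi$ satisfies the CLT, with variance $\sum_{k\in\Z}\Cov(\varphi(X_0),\varphi(X_k))$. Together with Lemma~\ref{l5}, this proves Theorem~\ref{th3}. \hfill$\Box$

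\begin{proof}[Proof of Corollary~\ref{cor1}]
If $w$ fails the condition, apply Theorem~\ref{th3}(b) with $\Theta(k)=e^{-k}$. The resulting process satisfies (\ref{DDmm}) with $r=1$, and hence with every $r\ge1$.

Conversely, let $\gamma>1/2$ and choose $m\ge2$ with $\gamma_m<\gamma$. By Theorem~\ref{th1}, it only remains to deduce the H\"older CLT from (\ref{DDmm}). This is the usual cumulant argument, see \citet{BjG}. Let $\varphi\in\Ha$ be centered with $\|\varphi\|_\infty\le1$, and let $\kk$ be a $p$-tuple with largest gap $g$. By (\ref{DDmm}), the expectation of every subproduct of $\varphi(X_{k_1})\cdots\varphi(X_{k_p})$ factorizes across this gap, up to an error $O(\theta^{g/2})$. The joint cumulant is a polynomial in these expectations, and it vanishes when they all factorize. So it is $O(\theta^{g/2})$ as well.

It follows that the $p$-th cumulant of $Z_n(\varphi)$ is $O(n^{1-p/2})$, while the variance converges. The method of moments gives the CLT.
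\end{proof}

\end{document}
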